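\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\va}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jr}{\langle\rho\rangle}
\DeclareMathOperator{\dv}{div}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\title{Weak solutions for compressible fluid models of Korteweg type:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B.~Haspot \cite{H} on the isothermal Korteweg
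system in dimension two: global smooth solutions of small energy converge, up to a
subsequence, to a global weak solution. The gain of derivatives on the density comes
from a single local multiplier. The same computation treats the capillarity
$\kappa_0\rho^{-2}$ and the capillarities which are constant away from the vacuum. When
the latter are more singular than $\rho^{-2}$, it shows that no smallness is needed.
\end{abstract}

\section{Introduction}
\subsection{The Korteweg model}
In the model of J.~E.~Dunn and J.~Serrin \cite{DS}, the density $\rho$ and the velocity
$u$ of a viscous capillary fluid filling $\R^2$ satisfy
\begin{equation}\label{sys}
\begin{cases}
\p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\dv S+\n P(\rho)=\dv K.
\end{cases}
\end{equation}
Here $S=2\mu(\rho)D(u)+\lambda(\rho)(\dv u)I$, where $D(u)$ is the symmetric part of
$\n u$, and
\[
K=\Big(\rho\kappa\D\rho+\tfrac12(\kappa+\rho\kappa')|\n\rho|^2\Big)I
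-\kappa\,\n\rho\otimes\n\rho ,
\]
where $\kappa=\kappa(\rho)>0$ is the capillarity. We fix the density at infinity
$\bar\rho>0$ and define $A$ and $B$ by $A'=\sqrt\kappa$, $B'=\rho\kappa$ and
$A(\bar\rho)=B(\bar\rho)=0$. In terms of
\[
a=A(\rho),
\]
the capillary term takes two useful forms (see section \ref{appK}):
\begin{align}
K&=\D B(\rho)\,I-Q,\qquad
Q=\tfrac12\Big(1+\frac{\rho\kappa'}{\kappa}\Big)|\n a|^2I+\n a\otimes\n a,\label{K1}\\
\dv K&=\rho\,\n(\sqrt\kappa\,\D a).\label{K2}
\end{align}
The energy bounds $\n a$ in $L^\infty(L^2)$, and hence bounds $Q$ only in
$L^\infty(L^1)$. To pass to the limit in $Q$ along a sequence of solutions, one needs
more regularity on the density.

R.~Danchin and B.~Desjardins \cite{DD} obtained weak solutions near equilibrium in
dimension two, assuming upper and lower bounds on the density. For the degenerate
viscosity $\mu=\nu\rho$, D.~Bresch, B.~Desjardins and C.-K.~Lin \cite{BDL} found an
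entropy which controls second derivatives of $\rho$; see also \cite{BD}. This entropy
underlies the large data results of P.~Antonelli and S.~Spirito \cite{AS} and of
A.~J\"ungel and F.~Philipp \cite{JP}, but it requires an algebraic relation between
$\lambda$ and $\mu$. B.~Haspot \cite[Theorems 4 and 5]{H} treated general nondegenerate
viscosities, with small energy and no pointwise bound on $\rho$, for the capillarities
\begin{itemize}
\item[(a)] $\kappa(\rho)=\kappa_0\rho^{-2}$;
\item[(b)] $\kappa$ smooth and positive, equal to $\rho^{-2-\e}$ for small $\rho$
($\e\ge0$) and constant for large $\rho$.
\end{itemize}
His proof, which is the only one we know of, localizes the momentum equation, inverts the
Laplacian and multiplies by a fractional derivative of $\va B(\rho)$. The resulting terms,
which involve Riesz transforms and remainders from the cut-off $\va$, are estimated one
by one. In case (a) this is coupled to a second estimate for the integrability of the
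pressure.

We reprove this result (Theorem \ref{T2}) by multiplying the momentum equation by
\begin{equation}\label{mult}
w=\frac{\n a}{\rho\cosh(\delta a)}
\end{equation}
and integrating over the whole plane. The factor $1/\cosh(\delta a)$ absorbs the growth
of all the coefficients, near the vacuum and at high density. The pressure term then has
a sign, and the other errors are controlled by the viscous dissipation. This gives a
weighted $L^2(H^2)$ bound, and Trudinger's inequality removes the weight. No cut-off or
nonlocal operator enters the estimate, and the pressure needs no separate argument.

The ingredients have a history. Differentiating $\int u\cdot\n\rho$ to recover
dissipation on the density is classical \cite{MN}. Testing with the gradient of a
nonlinear function of $\rho$, and the cancellation this produces in the convective term,
come from \cite{BDL,BD}. There the function is dictated by the viscosity, whereas we
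choose it freely and treat the viscous term as an error. The coercivity of the resulting
capillary integral is studied in \cite{GL,JP}; we obtain it instead from a weighted form
of Ladyzhenskaya's inequality. Proving a bound with a degenerate weight and removing the
weight by H\"older's inequality is a device familiar from \cite{BG}.

Section \ref{S2} collects the consequences of the energy inequality. Section \ref{S3}
proves the gain of derivatives and then the convergence theorem. The appendix checks
\eqref{K1} and \eqref{K2}. It also shows, independently of the proof, that our range of
regularity is optimal.

\section{Classical a priori estimates and integrability of the density}\label{S2}
\subsection{Energy estimates}
The functions $\mu,\lambda,P,\kappa$ are smooth on $(0,\infty)$. We write
$\jr=\rho+\rho^{-1}$ and $\omega=\rho\sqrt\kappa$, and we assume throughout that, for some
positive constants $c,C,m,\omega_0$,
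\begin{gather}
\mu\ge c,\qquad \mu+\lambda\ge0,\qquad P'>0,\qquad \mu+|\lambda|+|P|\le C\jr^m,\label{H1}\\
\omega\ge\omega_0,\qquad |\rho\kappa'|\le m\kappa.\label{H2}
\end{gather}
This covers $P=\rho^\gamma$ with $\gamma\ge1$, the nondegenerate viscosities of polynomial
growth used in \cite{H}, and the capillarities (a) and (b). Integrals without a domain
are over $\R^2$, and $\|\cdot\|_p$ is the norm of $L^p(\R^2)$.

Let $\Pi''=P'/\rho$ with $\Pi(\bar\rho)=\Pi'(\bar\rho)=0$. The energy and the viscous
dissipation are
\[
\cE(t)=\int\Big(\frac12\rho|u|^2+\Pi(\rho)+\frac12|\n a|^2\Big),
\qquad \cV(t)=\int S:\n u .
\]
We call a solution \emph{smooth} on $[0,T]$ if $\inf\rho>0$ and
$(\rho-\bar\rho,u)\in C^1([0,T];H^k)$ for all $k$. For such a solution, \eqref{K2} and the
mass equation give $\int u\cdot\dv K=\int\p_ta\,\D a$ and
$\int u\cdot\n P=\int\p_t\Pi(\rho)$. Hence
\begin{equation}\label{energy}
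\cE(t)+\int_0^t\cV=\cE(0).
\end{equation}
If $D^0u$ denotes the trace-free part of $D(u)$, then
\begin{equation}\label{diss}
S=2\mu D^0u+(\mu+\lambda)(\dv u)I,\qquad
S:\n u=2\mu|D^0u|^2+(\mu+\lambda)(\dv u)^2 .
\end{equation}
In the plane, integration by parts gives $2\|D^0u\|_2^2=\|\n u\|_2^2$. Therefore
\begin{equation}\label{visc}
c\|\n u\|_2^2\le\cV,\qquad |S|^2\le C\jr^m\,S:\n u .
\end{equation}

\subsection{Integrability of the density}
By \eqref{H2} we have $|A(\rho)|\ge\omega_0|\log(\rho/\bar\rho)|$. Thus $A$ is a
diffeomorphism from $(0,\infty)$ onto $\R$, and any function of $\rho$ can be viewed as a
function of $a$. We have
\begin{equation}\label{growth}
\frac{d\log\rho}{da}=\frac1\omega,\qquad \jr\le Ce^{|a|/\omega_0},\qquad
\kappa+\kappa^{-1}\le C\jr^m .
\end{equation}
We say that a continuous function $f$ on $(0,\infty)$ is \emph{moderate} if
$|f(\rho)|\le Ce^{C|a|}$ for some $C$. Sums and products of moderate functions are
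moderate. So are $\mu,\lambda,P,A,B$ and all real powers of $\rho$ and $\kappa$.

\begin{lemma}\label{Lint}
Let $\rho>0$ a.e.\ satisfy $a\in H^1_{loc}$ and $\int(\Pi(\rho)+\frac12|\n a|^2)\le E$.
Then $\|f(\rho)\|_{L^q(\Omega)}\le C(f,q,\Omega,E)$ for every moderate $f$, every
$q<\infty$ and every disc $\Omega$.
\end{lemma}
\begin{pf}
The function $\Pi$ has a positive lower bound where $|a|\ge1$, so the set $\{|a|\ge1\}$
has measure at most $CE$. Enlarging $\Omega$, we may assume that $|a|\le1$ on half of
$\Omega$. Poincar\'e's inequality then bounds $\|a\|_{H^1(\Omega)}$. Trudinger's
inequality \cite{T} states that $\int_\Omega\exp(c_\Omega v^2)\le C_\Omega$ whenever
$\|v\|_{H^1(\Omega)}\le1$, for some $c_\Omega>0$. It therefore bounds
$\int_\Omega e^{r|a|}$ for every $r$.
\end{pf}

In particular, when the energy is bounded and $\n u\in L^2(L^2)$, every term of
\eqref{sys} is a distribution, $K$ being defined by \eqref{K1}.

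\begin{definition}\label{Dweak}
A weak solution of energy at most $E$ on $[0,T)$ is a pair $(\rho,u)$, with $\rho>0$ a.e.,
$a\in L^\infty(H^1_{loc})$ and $\n u\in L^2(L^2)$, such that:
\begin{itemize}
\item $\cE(t)+\int_0^t\cV\le E$ for almost every $t$;
\item \eqref{sys} holds in $\mathcal D'((0,T)\times\R^2)$;
\item $\rho$ and $\rho u$ are continuous from $[0,T)$ to $\mathcal D'(\R^2)$. Their values
at $t=0$ are the initial data.
\end{itemize}
\end{definition}

\section{Global weak solutions for $N=2$}\label{S3}
\subsection{Gain of derivatives}
\begin{theorem}\label{T1}
Assume \eqref{H1} and \eqref{H2}. Let $E>0$, and suppose that one of the following holds:
\begin{itemize}
\item[\rm(i)] $E\le\omega_0^2/\big(50(m+1)^2\big)$;
\item[\rm(ii)] $\omega(\rho)\to\infty$ both as $\rho\to0$ and as $\rho\to\infty$.
\end{itemize}
Then there are $\delta,C>0$, depending only on $E$, $\bar\rho$ and the coefficients, such
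that every smooth solution on $[0,T]$ with $\cE(0)\le E$ satisfies
\begin{equation}\label{weighted}
\int_0^T\!\!\int\frac{\sqrt\kappa}{\cosh(\delta a)}\big(|\n^2a|^2+|\n a|^4\big)
\le C\,\cE(0).
\end{equation}
Moreover, let $\va\in C_0^\infty(\R^2)$, $0\le s<2$, $\beta\in\R$ and $1\le q<\infty$, and
let $F$ be any of $\rho$, $A(\rho)$, $B(\rho)$. Then
\begin{equation}\label{gain}
\|\va F\|_{L^2_T(H^{1+\frac s2})}+\|\va\rho^\beta\n\rho\|_{L^2_T(L^2)}
+\|\va\rho^\beta\|_{L^\infty_T(L^q)}\le M,
\end{equation}
where $M$ depends in addition only on $T,\va,s,\beta,q$.
\end{theorem}

The proof uses the following weighted form of Ladyzhenskaya's inequality.

\begin{lemma}\label{Lw}
Let $a\in H^k(\R^2)$ for all $k$, with $\|\n a\|_2\le\sigma$. Let $W\in C^1(\R)$ be
positive, with $|W'|\le LW$ and $L\sigma\le\frac15$. Set
\begin{equation}\label{XYZ}
X=\|W(a)\D a\|_2,\qquad Y=\|W(a)\n^2a\|_2,\qquad Z=\big\|W(a)|\n a|^2\big\|_2 .
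\end{equation}
Then $Y\le2X$ and $Z\le2\sigma X$.
\end{lemma}
\begin{pf}
Let $V'=W$ and $V(0)=0$, so that $\n^2(V(a))=W\n^2a+W'\,\n a\otimes\n a$. The identity
$\|\n^2(V(a))\|_2=\|\D(V(a))\|_2$ gives $Y\le X+2LZ$. Applying the Sobolev inequality
$\|f\|_2\le\frac12\|\n f\|_1$ to $f=W|\n a|^2$, we get
\[
Z\le\int\Big(W|\n^2a|+\frac L2W|\n a|^2\Big)|\n a|
\le\sigma Y+\frac{L\sigma}2Z\le\sigma X+\frac{5L\sigma}{2}Z\le\sigma X+\frac Z2 .
\]
Hence $Z\le2\sigma X$ and $Y\le(1+4L\sigma)X\le2X$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
By \eqref{energy}, $\|\n a\|_2\le\sigma:=\sqrt{2E}$ at all times. For $\delta>0$ we set
\[
h(a)=\frac1{\cosh(\delta a)},\qquad g=\int_0^ah(r)\,dr,\qquad W^2=\sqrt\kappa\,h ,
\]
and we define $X,Y,Z$ by \eqref{XYZ}. Note that $|h'|\le\delta h$, that $g$ is bounded,
and that the multiplier \eqref{mult} is $w=\rho^{-1}\n g$.

\subsubsection*{1) Choice of $\delta$}
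We choose $\delta$ so that
\begin{equation}\label{choice}
\jr^{m+1}h\le C,\qquad Y\le CX,\qquad \delta Z\le\tfrac25X .
\end{equation}
As a function of $a$, the weight satisfies $W'/W=b+h'/(2h)$, where
$b=\rho\kappa'/(4\kappa\omega)$ and $|b|\le m/(4\omega)$.

In case (i) take $\delta=(m+1)/\omega_0$. The first bound in \eqref{choice} follows from
\eqref{growth}. Since $|W'|\le\delta W$ and $\delta\sigma\le\frac15$, the other two follow
from Lemma \ref{Lw} with $L=\delta$.

In case (ii) we have $\log\rho=o(|a|)$ as $|a|\to\infty$ by \eqref{growth}, so the first
bound holds for every $\delta>0$. Let $L=1/(5\sigma)$ and let $b_1$ be the truncation of
$b$ at the levels $\pm L/2$. Since $b\to0$ at infinity, $b-b_1$ has compact support. Put
$\Gamma=\exp\|b-b_1\|_{L^1(\R)}$ and $\delta=L/\Gamma^2$. The weight
$W_1=W\exp(-\int_0^a(b-b_1))$ satisfies $|W_1'|\le LW_1$ and
$\Gamma^{-1}\le W_1/W\le\Gamma$. Lemma \ref{Lw} applied to $W_1$ gives $Y\le2\Gamma^2X$
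and $Z\le2\Gamma^2\sigma X$, whence \eqref{choice}.

\subsubsection*{2) The identity}
By \eqref{sys} and \eqref{K2},
\[
\p_tg+u\cdot\n g=-\omega h\dv u,\qquad
\p_tu+u\cdot\n u=\rho^{-1}(\dv S-\n P)+\n(\sqrt\kappa\,\D a).
\]
We insert these equations in
$\frac d{dt}\int u\cdot\n g=\int\p_tu\cdot\n g-\int\p_tg\,\dv u$. The two convective terms
combine into
\[
\int(u\dv u-u\cdot\n u)\cdot\n g=-\int g\,\big((\dv u)^2-\p_iu_j\,\p_ju_i\big)
=-2\int g\det\n u ,
\]
and we obtain
\begin{equation}\label{identity}
\begin{aligned}
\frac d{dt}\int u\cdot\n g&+\int\sqrt\kappa\,\D a\,\D g+\int\frac{P'h}{\omega}|\n a|^2\\
&=\int\big(\omega h(\dv u)^2-2g\det\n u\big)-\int S:\n w .
\end{aligned}
\end{equation}

\subsubsection*{3) Estimate of the terms}
The pressure term is nonnegative. Since $\D g=h\D a+h'|\n a|^2$, \eqref{choice} gives
\[
\int\sqrt\kappa\,\D a\,\D g\ge X^2-\delta XZ\ge\tfrac35X^2 .
\]
The first bound in \eqref{choice}, together with \eqref{H2} and \eqref{growth}, implies
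\begin{equation}\label{three}
\omega h\le C,\qquad \rho^{-1/2}h\le C,\qquad
\jr^m\frac{h^2}{\rho^2}=\frac{\jr^mh}{\rho\,\omega}\,W^2\le CW^2 .
\end{equation}
By \eqref{visc}, the first integral on the right of \eqref{identity} is thus at most
$C\cV$. Next,
\[
\n w=\frac h\rho\Big(\n^2a+\Big(\frac{h'}h-\frac1\omega\Big)\n a\otimes\n a\Big),
\]
so \eqref{visc}, \eqref{three} and \eqref{choice} yield
$|\int S:\n w|\le C\cV^{1/2}(Y+Z)\le\frac1{10}X^2+C\cV$. We have proved that
\[
\frac d{dt}\int u\cdot\n g+\frac12X^2\le C\cV .
\]
By \eqref{three} again, $|\int u\cdot\n g|\le C\|\sqrt\rho\,u\|_2\|\n a\|_2\le C\cE(0)$.
Integrating in time and using \eqref{energy}, we find $\int_0^TX^2\le C\cE(0)$. With
\eqref{choice}, this is \eqref{weighted}.

\subsubsection*{4) Removal of the weight}
Let $\Omega$ be a disc containing the support of $\va$. For $F=\rho$, $A(\rho)$, $B(\rho)$,
the first two derivatives of $F$ with respect to $a$ are, respectively,
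\[
\Big(\kappa^{-1/2},\,-\frac{\kappa'}{2\kappa^2}\Big),\qquad(1,0),\qquad
\Big(\omega,\,1+\frac{\rho\kappa'}{2\kappa}\Big).
\]
These functions are moderate, and so is $1/W$. Hence, for some moderate $f$,
\[
|F|+|\n F|+|\n^2F|\le f(\rho)\big(1+|\n a|+W|\n^2a|+W|\n a|^2\big).
\]
The last factor is bounded in $L^2((0,T)\times\Omega)$ by \eqref{weighted}. By Lemma
\ref{Lint} and H\"older's inequality, $F$ is bounded in $L^2_T(W^{2,p}(\Omega))$ for all
$1<p<2$. As $W^{2,p}(\R^2)\subset H^{3-2/p}(\R^2)$, taking $p$ close to $2$ bounds the
first term of \eqref{gain}. The third term is bounded by Lemma \ref{Lint}. For the second,
$\rho^\beta$ is bounded in $L^\infty_T(L^4(\Omega))$ and $\n\rho$ is bounded in
$L^2_T(W^{1,4/3}(\Omega))\subset L^2_T(L^4(\Omega))$.
\end{pf}

\subsection{Convergence to a global weak solution}
We come to the main theorem. As in \cite{H}, a sequence of global smooth solutions is
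given. In \cite{H} it is taken from the theory of strong solutions \cite{H2}, which
requires smallness in critical Besov spaces. We add nothing to that construction and make
no use of Besov norms.

\begin{theorem}\label{T2}
Let the coefficients and $E$ be as in Theorem \ref{T1}. Let $(\rho_n,u_n)$ be global
smooth solutions of \eqref{sys} with initial energies $\cE_n(0)\le E$, and let
$a_n=A(\rho_n)$. Then, along a subsequence,
\[
(\rho_n,\ u_n,\ \rho_nu_n,\ \n a_n)\longrightarrow(\rho,\ u,\ \rho u,\ \n a)
\quad\text{strongly in }L^2_{loc}([0,\infty)\times\R^2),
\]
where $(\rho,u)$ is a global weak solution of energy at most $\liminf\cE_n(0)$. In
particular $\n a_n\otimes\n a_n$ converges strongly in $L^1_{loc}$. The initial data of
$(\rho,u)$ are the limits in $\mathcal D'$ of those of $(\rho_n,u_n)$, and $\rho$ satisfies
\eqref{gain} for every $T$.
\end{theorem}

\begin{remark}
Theorem \ref{T2} gives Theorems 4 and 5 of \cite{H}, which concern the cases {\rm(a)} and
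{\rm(b)} with $P=\rho^\gamma$. Their hypothesis is
\[
\|\n A(\rho_0^n)\|_2+\|\sqrt{\rho_0^n}\,u_0^n\|_2+(\gamma-1)\|\Pi(\rho_0^n)\|_1\le\eta,
\]
which implies {\rm(i)} for small $\eta$. The bounds displayed in those two statements need
two corrections, both consistent with the estimates derived earlier in \cite{H}. First, the
Lebesgue norm of $\rho$ must carry the cut-off $\va$, since otherwise it is infinite for
$\rho\equiv\bar\rho$. Second, the printed range $s\le2$ must be $s<2$, as Proposition
\ref{Pend} shows. The argument of \cite{H} reaches $s<2$ in case {\rm(b)} and only small
$s$ in case {\rm(a)}. We obtain all $s<2$ in both cases.
\end{remark}

\begin{remark}
In case {\rm(b)} with $\e>0$, condition {\rm(ii)} holds, so the data may be arbitrarily
large. The same is true for \cite[Theorem 1]{H}, where $\kappa=\kappa_0\rho^\alpha$ and
$\rho$ is assumed bounded from below if $\alpha>-2$ and from above if $\alpha<-2$. Indeed
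one can then modify $\kappa$ outside these bounds so that \eqref{H2} and {\rm(ii)} hold.

Also, multiplying the function $\kappa$ by a constant $k$ multiplies $\omega_0^2$ by $k$
and leaves $m$ unchanged. For large $k$, condition {\rm(i)} therefore only requires the
original $\|\n A(\rho_0)\|_2$ to be small. This is the large capillarity regime of
\cite{H}.
\end{remark}

\begin{pf}[Proof of Theorem \ref{T2}]
We first extract so that $\cE_n(0)$ tends to its lower limit. By a diagonal argument it is
enough to work on $(0,T)\times\Omega$, with $\Omega$ a disc. We use the Aubin--Lions lemma
in the following form \cite[Corollary 4]{S}. Let $X_0\subset X_1\subset X_2$ be Banach
spaces, the first embedding being compact, and let $\p_tf_n$ be bounded in $L^2_T(X_2)$.
If $f_n$ is bounded in $L^2_T(X_0)$, it is relatively compact in $L^2_T(X_1)$. If it is
bounded in $L^\infty_T(X_0)$, it is relatively compact in $C([0,T];X_1)$.

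\subsubsection*{1) Density and velocity}
Each of $u_n$, $\rho_nu_n$, $\n\rho_n$ is a moderate function of $\rho_n$ times
$\sqrt{\rho_n}\,u_n$ or $\n a_n$. By Lemma \ref{Lint}, all three are bounded in
$L^\infty_T(L^p)$ for $p<2$. By \eqref{visc}, $u_n$ is then bounded in $L^2_T(H^1)$, hence
in $L^2_T(L^q)$ for $q<\infty$. By the product rule, $\rho_nu_n$ is bounded in
$L^2_T(W^{1,3/2})$.

Moreover $\rho_nu_n\otimes u_n$, $S_n$, $P(\rho_n)$ and $Q_n$ are bounded in $L^2_T(L^1)$,
and $B(\rho_n)$ is bounded in $L^\infty_T(L^2)$. So $\p_t\rho_n$ and $\p_t(\rho_nu_n)$ are
bounded in $L^2_T(H^{-3})$. After extraction, $u_n\rightharpoonup u$ in $L^2_T(H^1)$,
$\rho_n\to\rho$ in $C([0,T];L^2)$, and $\rho_nu_n$ converges in $L^2_T(L^2)$ and in
$C([0,T];H^{-3})$, necessarily to $\rho u$. This gives the continuity in time and the
convergence of the initial data.

By Fatou's lemma, $1/\rho(t)\in L^1(\Omega)$ for every $t$, so $\rho(t)>0$ a.e. If
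$t_n\to t$, then $\rho_n(t_n)\to\rho(t)$ in measure. Lemma \ref{Lint} and Vitali's theorem
therefore show that
\begin{equation}\label{vitali}
f(\rho_n)\to f(\rho)\quad\text{in }C([0,T];L^q)\qquad\text{for $f$ moderate and }q<\infty .
\end{equation}
In particular $u_n=\rho_n^{-1}(\rho_nu_n)\to u$ in $L^2_T(L^1)$. The bound in $L^2_T(L^4)$
upgrades this to convergence in $L^2_T(L^2)$.

\subsubsection*{2) The capillary term}
Let $\va\in C_0^\infty(\Omega)$. The sequence $\va a_n$ converges in $L^2_T(L^2)$ by
\eqref{vitali}, and it is bounded in $L^2_T(H^{3/2})$ by Theorem \ref{T1}. By interpolation
it converges in $L^2_T(H^1)$. Thus $\n a_n\to\n a$ in $L^2_{loc}$. Since
$\rho\kappa'/\kappa$ is bounded and continuous, $Q_n\to Q$ in $L^1_{loc}$.

\subsubsection*{3) Conclusion}
We have $\rho_nu_n\otimes u_n\to\rho u\otimes u$ in $L^1_{loc}$. By \eqref{vitali},
$P(\rho_n)$, $B(\rho_n)$, $\mu(\rho_n)$ and $\lambda(\rho_n)$ converge strongly in
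$L^2_{loc}$, so also $S_n\to S$ in $\mathcal D'$. Hence $(\rho,u)$ solves \eqref{sys}.

After a last extraction, $\rho_n$, $u_n$ and $\n a_n$ converge a.e., and Fatou's lemma
gives $\cE(t)\le\liminf\cE_n(t)$ for a.e.\ $t$. The sequences $\sqrt{\mu(\rho_n)}\,D^0u_n$
and $\sqrt{(\mu+\lambda)(\rho_n)}\,\dv u_n$ are bounded in $L^2((0,T)\times\R^2)$. By
\eqref{vitali} they converge weakly to the same expressions in $(\rho,u)$, so
$\int_0^t\cV\le\liminf\int_0^t\cV_n$ by \eqref{diss}. The energy inequality now follows from
\eqref{energy}. Finally, \eqref{gain} passes to the limit by weak lower semicontinuity.
\end{pf}

\section{Appendix}
\subsection{The two forms of the capillary term}\label{appK}
Formula \eqref{K1} follows from
$\D B(\rho)=\rho\kappa\D\rho+(\kappa+\rho\kappa')|\n\rho|^2$. For \eqref{K2}, let
$\Phi=\sqrt\kappa\,\D a=\kappa\D\rho+\frac12\kappa'|\n\rho|^2$. Then
$K=(\rho\Phi+\frac12|\n a|^2)I-\n a\otimes\n a$, so that
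\[
\dv K=\n(\rho\Phi)-\D a\,\n a=\n(\rho\Phi)-\Phi\n\rho=\rho\n\Phi .
\]

\subsection{Failure of the endpoint $s=2$}
This section is not used above. The obstruction at $s=2$ is that oscillations are damped
slowly where the density is large, and small energy does not bound the density.

\begin{proposition}\label{Pend}
Assume \eqref{H1} and \eqref{H2}, with $\mu$ and $\lambda$ constant, and let $\Omega$ be a
disc. For every $\eta>0$ there are initial data of energy at most $\eta$ such that, for
any $T>0$, no weak solution of energy at most $\eta$ with these data satisfies
$A(\rho)\in L^2_T(H^2(\Omega))$.
\end{proposition}
\begin{pf}
Let $\nu=2\mu+\lambda>0$.

\subsubsection*{1) One oscillation}
Fix $R,\theta>0$, a disc $U$ and $\chi\in C_0^\infty(U)$ with $\|\chi\|_2=1$, and let
$\zeta=\chi\cos(nx_1)$. Consider any weak solution of energy at most $\eta$ whose data on
$U$ are
\begin{equation}\label{data}
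\rho_0=R,\qquad u_0=(\theta R^{-1/2}\zeta,\,0).
\end{equation}
We claim that there are $\tau_0$ and $n_0$, independent of the solution and of its data
outside $U$, such that
\begin{equation}\label{lower}
\int_0^{\tau_0/n^2}\|\p_1^2a\|_{L^2(U)}^2\,dt\ge\frac{\theta^2R}{16\nu}
\qquad\text{if }n\ge n_0\text{ and }\tau_0/n^2<T .
\end{equation}
All error terms below are uniform over these solutions.

By Lemma \ref{Lint}, $u$, $\rho u$, $\n\rho$ and $\n B(\rho)$ are bounded in
$L^\infty(L^{3/2}(U))$, while $\rho u\otimes u$, $P(\rho)$ and $Q$ are bounded in
$L^\infty(L^1(U))$. Thus $\rho(t)-R$ is bounded in $W^{1,3/2}(U)$ and, by the mass
equation, is $O(t)$ in $W^{-1,3/2}(U)$. By compactness it tends to $0$ in $L^2(U)$ as
$t\to0$. As in \eqref{vitali}, we deduce that
\begin{equation}\label{freeze}
f(\rho(t))\to f(R)\quad\text{in }L^3(U)\text{ as }t\to0,\qquad\text{for $f$ moderate.}
\end{equation}
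Let $y(\tau)=\int\rho u_1\zeta$ and $z(\tau)=\int\zeta\,\p_1\rho$, evaluated at time
$t=\tau/n^2$. We have $\p_1^2\zeta=-n^2\zeta+O(n)$, and the other derivatives of $\zeta$ of
order at most two are $O(n)$. Testing the mass equation with $\p_1\zeta$ and the first
momentum equation with $\zeta$, we get
\[
z'=y+O(1/n),\qquad y'=-\nu\int u_1\zeta-\int\rho\kappa\,\zeta\,\p_1\rho+O(1/n).
\]
By \eqref{freeze}, the second equation reads $y'=-\frac\nu Ry-R\kappa(R)z+o(1)$ for
bounded $\tau$. Hence $z$ converges locally uniformly, as $n\to\infty$, to the solution of
\[
z_*''+\frac\nu Rz_*'+R\kappa(R)z_*=0,\qquad z_*(0)=0,\qquad z_*'(0)=\frac{\theta\sqrt R}2 .
\]
Multiplying this equation by $z_*$ and by $z_*'$ and integrating, we find
\[
\kappa(R)\int_0^\infty z_*^2=\frac1R\int_0^\infty(z_*')^2=\frac{\theta^2R}{8\nu}.
\]
Choose $\tau_0$ with $\kappa(R)\int_0^{\tau_0}z_*^2>\theta^2R/(16\nu)$. By \eqref{freeze}
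and one integration by parts in $x_1$,
\[
\sqrt{\kappa(R)}\,|z|=\Big|\int\chi\cos(nx_1)\,\p_1a\Big|+o(1)
\le\frac1n\|\p_1^2a\|_{L^2(U)}+o(1).
\]
Taking the norm in $L^2(0,\tau_0)$ and using $d\tau=n^2dt$ proves \eqref{lower}.

\subsubsection*{2) Superposition}
For $j\ge1$, take disjoint discs $\Omega_j\subset\Omega$ and set $R_j=4^j$ and
$\theta_j^2=2^{-j}\eta$. In the plane, logarithmic cut-offs have arbitrarily small support
and Dirichlet integral. So there is $a_j\in C_0^\infty(\Omega_j)$, equal to $A(R_j)$ on a
smaller disc $U_j$, with
\[
\int\Big(\tfrac12|\n a_j|^2+\Pi(A^{-1}(a_j))\Big)\le2^{-j-1}\eta .
\]
Let $\rho_0=A^{-1}(\sum_ja_j)$. Let $u_0$ be given by \eqref{data} on each $U_j$ and be
zero elsewhere. We take the frequency $n_j$ so large that step 1 applies and the
corresponding time $\tau_0/n_j^2$ is less than $1/j$. These data have energy at most
$\eta$. For every $j>1/T$, \eqref{lower} gives
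$\|a\|_{L^2_T(H^2(\Omega))}^2\ge2^j\eta/(16\nu)$, so this norm is infinite.
\end{pf}

\end{document}
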